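\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\g{\mathfrak{g}}
\def\fsl{\mathfrak{sl}}
\def\fsp{\mathfrak{sp}}
\def\fso{\mathfrak{so}}
\def\cN{\mathcal{N}}
\def\Hdg{\mathrm{Hdg}}
\def\Alg{\mathrm{Alg}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\begin{document}
\begin{center}
{\LARGE\bf The Hodge conjecture for pencils of\\[4pt] hypersurfaces with separated variables}
\footnote{Math. classification: 14C30, 14C25, 32S40}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the Hodge conjecture for all but countably many of the hypersurfaces
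$f_1(x_1)+\cdots+f_{n+1}(x_{n+1})=t$, in all dimensions and degrees, when each $f_i$ is
indecomposable, a power or a Chebyshev polynomial. In prime degree this covers all
polynomials $f_i$. For summands of equal degree over a number field we obtain the Tate
conjecture for $t$ outside a thin set. The Hodge cycles are listed explicitly. All of them
are built from curves with separated variables, cycles defined by symmetric functions,
divisors on surfaces and cycles on Fermat varieties.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Beyond small degrees (see for instance \cite{cm}), the main test cases for the Hodge
conjecture among hypersurfaces have been the Fermat varieties. Z. Ran \cite{ran} and
T. Shioda \cite{sh} used the group of automorphisms to list their Hodge cycles, and
N. Aoki \cite{ao} constructed further algebraic cycles on them; see \cite{mmrv} for the
reach of these methods. The recent theorem of OpenAI on Abelian varieties of CM type
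\cite{oa} covers all degrees. For hypersurfaces which vary in a family, the available
results mostly assume that the Hodge locus has small codimension (A. Otwinowska
\cite{ot}), or that the class is that of a given simple algebraic cycle in one fiber
(see for instance \cite{mv}).

H. Movasati \cite{mov} characterized the Hodge cycles in the fibers of a tame polynomial
by the vanishing of Abelian integrals, with the aim of extending the explicit theory of
Fermat varieties. His examples are the polynomials with separated variables
\begin{equation}\label{sep}
F=f_1(x_1)+\cdots+f_{n+1}(x_{n+1}),\qquad m_i:=\deg f_i\geq 2 .
\end{equation}
J. Duque Franco \cite{df} studied generic Hodge cycles when one summand is a general
polynomial and the others are powers. In general the fibers of (\ref{sep}) have no useful
automorphisms and their Hodge structures vary. Nevertheless, relations among the $f_i$
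produce many Hodge cycles. In this article we find all the Hodge cycles which persist
along the pencil $F=t$, and we show that they are algebraic.

A polynomial in one variable of degree at least two will be called \emph{elementary} if
it is not a composition of two polynomials of smaller degree, or if it is $x^m$ or the
Chebyshev polynomial $T_m$ up to affine changes of source and target. Every polynomial of
prime degree is elementary. Put $L_t=F^{-1}(t)$ and let $X_t$ be its closure in the
weighted projective space in which the $x_i^{m_i}$ have the same degree. If the $m_i$ are
equal and $t$ is a regular value, then $X_t$ is a smooth hypersurface in $\PP^{n+1}$. In
general it is quasi-smooth. The primitive cohomology of $X_t$ is $W_nH^n(L_t)$.

\begin{theo}\label{main}
Let $n\geq 2$ be even and let $f_1,\ldots,f_{n+1}$ be elementary. A Hodge cycle in a
regular fiber $X_t$ which remains Hodge in the nearby fibers is algebraic. In particular,
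the Hodge conjecture holds for $X_t$ for all $t$ outside a countable subset of $\C$.
\end{theo}

No genericity is assumed for the $f_i$. They may coincide, their critical points may be
degenerate, and their critical values may satisfy any additive relations.

\begin{coro}\label{tate}
Assume moreover that the $f_i$ have the same degree and are defined over a number field
$k$. For each prime $\ell$, the $\ell$-adic Tate conjecture holds for $X_t$ for all
$t\in k$ outside a thin set.
\end{coro}

The list of Hodge cycles is given in Theorem \ref{list}. For instance, the very general
fourfold $\sum_{i=1}^5(x_i^7+x_i^2)=t$ has a six-dimensional space of primitive Hodge
cycles, accounted for by seven explicit surfaces (see \S\ref{examples}).

Fermat varieties are a special case of Theorem \ref{main}, and we take this case as an input:
\begin{equation}\tag{F}
\text{the Hodge conjecture holds for } \{y_1^d+\cdots+y_r^d=0\}\subset\PP^{r-1}
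\text{ for all } r .
\end{equation}
Here $d$ is the least common multiple of $2$ and the $m_i$. By the inductive structure of
Fermat varieties (\cite{sk}, \cite[\S7]{de}), statement (F) follows from the Hodge
conjecture for CM Abelian varieties, which is the main theorem of the preprint \cite{oa}.
If $d$ is twice a prime power it is due to Aoki (see \cite{ao,mmrv}), so our results for
hypersurfaces of prime degree do not depend on \cite{oa}. We do not treat Hodge cycles
which exist only at an isolated value of $t$, nor decomposable summands other than powers
and Chebyshev polynomials.

The idea of the proof is the following. The Laplace transform turns the Gauss-Manin system
of $F$ into a tensor product, and so $H^n(L_t)$ becomes a tensor representation of a
differential Galois group. The Hodge structure of the Fermat fiber at $t=\infty$
normalizes this group. A persistent Hodge cycle must lie in a representation whose Hodge
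exponents fill an interval of length at most one, and such a representation needs at most
three tensor factors. It therefore comes from a surface, where the Lefschetz $(1,1)$
theorem applies. It remains to realize the invariant tensors of the group by algebraic cycles.

The Tannakian treatment of additive convolution is due to N. Katz \cite{ka}; see
J. Fres\'an and P. Jossen \cite{fj} for its motivic form. Under genericity assumptions on
the critical values, the groups which we need are computed in \cite{ka,fj,ks}. Such
assumptions are not available here and we give a proof without them. The normalization
argument follows P. Deligne and Y. Andr\'e \cite{an}. Our determinant cycles are a variant
of Deligne's calculation of determinants of cohomology by symmetric powers of curves,
which also underlies the cycles of C. Schoen \cite{sc} and Aoki \cite{ao}.

In \S\ref{fermat} we describe the fiber at infinity and in \S\ref{laplace} we introduce
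the Galois group. The algebraic cycles are constructed in \S\ref{cycles}. In
\S\ref{brieskorn} the Brieskorn lattice provides an explicit element of the Lie algebra,
which is then determined in \S\ref{lie}. Theorem \ref{main} is proved in \S\ref{proof}.
Corollary \ref{tate} and the examples are in \S\ref{examples}.

\section{The Fermat fiber}\label{fermat}
Capital letters $F,F',\ldots$ denote polynomials of the form (\ref{sep}) in
$N,N',\ldots$ variables. The summands are arbitrary unless stated otherwise, and
cohomology has complex coefficients. We fix an even number $d$ divisible by all the
degrees, and $u$ always runs over $(\Z/d\Z)^*$. The fractional part of $a$ is $\{a\}$.

Let $D=\{\mathrm{Re}\,t<-R\}$ with $R$ large, and put
$$
V(F)=H^N(\C^N,F^{-1}(D))\cong\tilde H^{N-1}(L_t),\qquad t\in D .
$$
For $N=0$ we put $V(F)=\C$. The monodromy group of $F$ acts on $V(F)$, and we denote by
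$\gamma$ the monodromy at infinity. By the Thom-Sebastiani theorem (see \cite{dn,fj}), the
cross product is an isomorphism $V(F)\otimes V(F')\cong V(F+F')$ compatible with $\gamma$.

For one polynomial $f$ of degree $m$, the space $V(f)$ is the sum of lines $V_a$,
$a\in\frac1m\Z/\Z$, $a\neq0$, on which $\gamma=e^{2\pi ia}$. Thus $V(F)$ is the sum of the
lines $V_a=V_{a_1}\otimes\cdots\otimes V_{a_N}$. Define commuting operators $\mu_u$ on $V(F)$ by
$$
\mu_u|_{V_a}=\{ua_1\}+\cdots+\{ua_N\}.
$$
We have $\gamma^u=\exp(2\pi i\mu_u)$. The $\mu_u$ are the Galois conjugates of $\mu_1$
with respect to the rational structure of $V(F)$, and $\mu_{-1}=N-\mu_1$.

Consider the hypersurfaces $s^dF(x_1/s^{d/m_1},\ldots,x_N/s^{d/m_N})=-1$. Together with
their closures they form a topologically locally trivial family over a Zariski open set
$S\subset\C$ containing $0$ (see \cite[\S1]{mov}). The fiber over $s\neq0$ is
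$L_{-1/s^d}$, and the fiber over $0$ is an affine Fermat variety. This identifies $V(F)$
with the cohomology of that variety, and $\gamma$ with a diagonal automorphism of it. We
orient $\gamma$ so that $V_a$ is represented by $\prod x_i^{m_i\{a_i\}-1}dx/dF$ on the
Fermat fiber. By \cite{st}, the line $V_a$ has Hodge type $(N-1-q,q)$ if
$q<\mu_1<q+1$ on it, and type $(N-q,q)$ if $\mu_1=q$, for $q\in\Z$. In particular
$W_{N-1}=(\gamma-1)V(F)$.

Let $N=2p+1$. The span of the Hodge cycles of the Fermat fiber is
$$
\Hdg(F)=\bigoplus\{V_a\mid p<\mu_u|_{V_a}<p+1\ \text{ for all }u\}.
$$
Let $\cN(F)$ be the largest subspace of $\Hdg(F)$ which is stable under the monodromy
group. It is defined over $\Q$.

\begin{lemm}\label{generic}
A rational class in $W_{2p}$ belongs to $\cN(F)$ if and only if its parallel transport to
every regular fiber, along every path, is a Hodge cycle.
\end{lemm}
\begin{proof}
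The classes with the second property span a monodromy stable space. They are Hodge at
$s=0$ by continuity. Conversely, the polarization is definite on $\cN(F)$, and so the
monodromy acts on it through a finite group. On a finite \'etale cover of $S$ its elements
become flat global sections, of type $(p,p)$ at one point. By the theorem of the fixed part
they have type $(p,p)$ everywhere.
\end{proof}

On the universal cover of the set of regular values, a flat rational class is Hodge either
everywhere or on a countable set. Hence, for $t$ outside a countable set, all the Hodge
cycles in $W_{2p}H^{2p}(L_t)$ come from $\cN(F)$. The same alternative holds for the
property of being a linear combination of algebraic classes, because the relative Chow
variety of the $X_t$ has countably many components and they are proper. We denote by
$\Alg(F)\subset V(F)$ the space of classes which are algebraic in all regular fibers. By
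Lemma \ref{generic} and the Lefschetz $(1,1)$ theorem on a smooth compactification,
\begin{equation}\label{lef}
\cN(F)\subset\Alg(F)\quad\text{for } N=3 .
\end{equation}
The same inclusion is trivial for $N=1$.

For $N\geq2$ let $E(F)\subset V(F)$ be the space of vectors fixed by the monodromy group.

\begin{lemm}\label{graded}
$E(F)$ is defined over $\Q$ and stable under all $\mu_u$.
\end{lemm}
\begin{proof}
As $S$ is an affine curve, the $\pi_1(S)$-invariant classes are those which come from the
total space of the family. They form a mixed Hodge substructure of the cohomology of the
Fermat fiber. Its $\gamma$-invariant part is $E(F)$, which is therefore a Hodge
substructure of weight $N$. So $E(F)$ is stable under $\mu_1$ and under its Galois conjugates.
\end{proof}

A subvariety $Z\subset L_c$ of dimension $N/2$, where $c$ may be a critical value, has a
class in $H^N(\C^N,\C^N\setminus L_c)$. Its image $[Z]\in V(F)$ lies in $E(F)$. For
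example, the diagonal gives a tensor
$$
\delta\in V(F)\otimes V(-F).
$$
This tensor is nondegenerate. It is enough to see this in one variable, where it is the
perfect intersection pairing between $H_1(\C,f^{-1}(D))$ and $H_1(\C,f^{-1}(-D))$. We use
$\delta$ to identify $V(-F)$ with $V(F)^*$.

\section{Exponential integrals}\label{laplace}
Let $\Omega^\bullet$ be the complex of polynomial forms on $\C^N$, and let $K^\bullet$ be
$\Omega^\bullet[\tau]$ with the differential $d+\tau\,dF\wedge$. Put
$$
M(F)=H^N(K^\bullet)[\tau^{-1}],\qquad \nabla=\frac{\partial}{\partial\tau}+F .
$$
After inverting $\tau$, the complex $K^\bullet$ has cohomology only in degree $N$, by the
K\"unneth formula. Since $K^\bullet/\tau K^\bullet=\Omega^\bullet$, multiplication by
$\tau$ is bijective on $H^j(K^\bullet)$ for $j\geq2$. Therefore
\begin{equation}\label{van}
H^j(K^\bullet)=0\ \ (2\leq j<N),\qquad H^N(K^\bullet)=M(F)\ \ (N\geq2).
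\end{equation}
We use the following standard facts (see \cite{sa,fj,ka}).
\begin{enumerate}
\item $M(F)$ is a connection on $\C^*$, regular at $0$ and of slopes at most one at
$\infty$, and $M(F+F')=M(F)\otimes M(F')$. The integrals $\int_\Gamma e^{\tau F}\omega$
identify its horizontal sections over $\tau>0$ with $V(F)$, compatibly with tensor
products. The monodromy around $\tau=0$ is $\gamma$.
\item For $N\geq2$, the operators $t=\nabla$ and $\partial_t=-\tau$ make $M(F)$ a regular
holonomic module over the Weyl algebra, with local system $H^{N-1}(L_t)$. A subconnection
of $M(F)$ defines the same subspace of $V(F)$ as a connection in $\tau$ and as a module
in $t$.
\item For one variable, $M(f)$ is obtained by inverting $\tau$ in the middle extension of
the finite local system $\tilde H^0(L_t)$. So $M(f)$ is semisimple, and the morphisms
$M(f')\to M(f)$ are the morphisms of these local systems.
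\end{enumerate}

Fix a finite collection of polynomials in one variable, closed under $f\mapsto-f$ and
containing all the summands which we use. Let $G$ be the differential Galois group of the
sum of the $M(f)$. It is reductive and it acts on each $V(F)$. Let $G'$ be the derived
group of $G^0$ and let $\g$ be its Lie algebra. An irreducible $G$-submodule of some
$V(f)$ is called a \emph{piece}. By the third fact, the pieces are the irreducible
constituents of the monodromy representation of $f$. Each of them is a sum of lines $V_a$.
The rank one connections $\partial_\tau+c$, $c\in\C$, are called \emph{exponential}.

\begin{lemm}\label{dict}
Let $N\geq2$.
\begin{enumerate}
\item $E(F)$ is the sum of the exponential $G$-submodules of $V(F)$.
\item Let $B\subset V(F)$ be a $G$-submodule and let $P\subset(\gamma-1)B$ be a nonzero
monodromy stable subspace. Then $0\neq(\gamma-1)U\subset P$ for some irreducible
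$G$-submodule $U$ of $B$.
\end{enumerate}
\end{lemm}
\begin{proof}
An exponential connection has a constant local system in $t$. By semisimplicity it remains
to consider a $G$-submodule $B$ without exponential constituents. A nonzero monodromy
stable subspace $P\subset B$ comes from a submodule over the Weyl algebra. Choose a simple
submodule $M_0$ of it. Then $M_0[\tau^{-1}]$ is an irreducible subconnection, with space
of horizontal sections $U\subset B$.

The module $M_0$ is not supported at a point $t=c$, since $U$ is not exponential. It is
not $\C[t]$, since $\tau$ is injective on it. Hence its local system $U_0\subset P\cap U$
is not constant, and this proves the first statement. The quotient $M_0[\tau^{-1}]/M_0$ is
$\partial_t$-torsion, so $U/U_0$ is constant and $(\gamma-1)U\subset U_0$. If
$P\subset(\gamma-1)B$, then $\gamma$, which has finite order, has no fixed vector in
$U_0$ other than $0$. This proves the second statement.
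\end{proof}

\begin{prop}\label{normal}
The Lie algebra $\g$ is defined over $\Q$. Every piece $U$ is irreducible under $\g$, and
$G$ acts on $U$ through $\C^*\cdot G'$. There are elements $\mu'_u\in\g$ such that
$\mu_u-\mu'_u$ is a scalar on each piece.
\end{prop}
\begin{proof}
Let $G_1\subset G$ be the common kernel of the exponential characters. It is reductive and
$G/G_1$ is a torus, so $\g$ is also the derived algebra of $\mathrm{Lie}\,G_1$. By Lemma
\ref{dict} the invariant tensors of $G_1$ are given by the spaces $E(F)$; there are none
for $N=1$, where $\gamma$ has no eigenvalue $1$. A reductive group is determined by its
invariant tensors \cite[Proposition 3.1]{de}. So Lemma \ref{graded} shows that $G_1$ is
defined over $\Q$ and normalized by $\exp(\C\mu_u)$. Derivations of $\g$ are inner. Thus
$\mu_u=\mu'_u+\mu''_u$, where $\mu'_u\in\g$ and $\mu''_u$ commutes with $\g$.

A connection with finite Galois group is regular, and so $\gamma$ generates $G/G^0$. Let
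$T$ be the connected center of $G^0$. The connected group $\exp(\C\mu_1)$ contains
$\gamma$. It normalizes the torus $(T\cap G_1)^0$ and hence centralizes it. Also $\gamma$
acts trivially on $G/G_1$ and has finite order. Therefore $\gamma$ centralizes $T$, and
$T$ acts on $U$ by scalars. Now $\exp(2\pi i\mu''_1)$ commutes with $G$ on $U$, so it is a
scalar too. It follows that $G$ acts through $\C^*\cdot G'$, that $U$ is irreducible under
$\g$, and that each $\mu''_u$ is a scalar on $U$.
\end{proof}

Since $\mu_1$ has simple eigenvalues on a piece $U$, the image of $\mu'_1$ is a regular
element of the image of $\g$ in $\End(U)$. So the lines $V_a\subset U$ are the weight
spaces of a Cartan subalgebra, and this subalgebra contains the images of all the $\mu'_u$.

\section{Algebraic cycles}\label{cycles}
\begin{defi}
A correspondence from $F'(y)$ to $F(x)$ is a $\C$-linear combination $Z$ of subvarieties
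of dimension $(N+N')/2$ of a hypersurface $\{F(x)=F'(y)+c\}$, each of them finite over $\C^N$.
\end{defi}

We allow $N'=0$. For irreducible $Z$, take a resolution $\tilde Z$ with projections
$q:\tilde Z\to\C^N$ and $q':\tilde Z\to\C^{N'}$. The map $q$ is proper, and we obtain
$$
\varphi_Z=q_*q'^*:V(F')\to V(F).
$$
For any $F''$ in further variables, the product of $Z$ with the diagonal is a
correspondence from $F'+F''$ to $F+F''$. It induces $\varphi_Z\otimes1$. Taking $F''=-F'$
we get $(\varphi_Z\otimes1)(\delta)=[Z]$. Thus $\varphi_Z$ is, up to sign, the tensor
$[Z]\in V(F)\otimes V(F')^*$. In particular it commutes with $\g$ and $\gamma$.

If $N$ and $N'$ are odd, then
\begin{equation}\label{pres}
\varphi_Z(\Alg(F'))\subset\Alg(F).
\end{equation}
Indeed, all but finitely many $t$ are regular values of $F\circ q$. For these, $\varphi_Z$
is the pull-back from $\{F'=t-c\}$ to the smooth variety $q^{-1}(L_t)$, followed by the
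proper push-forward to $L_t$.

The first examples are the components of the curves $f(x)=f'(y)+c$. They span all the
morphisms between the permutation local systems of $f'+c$ and $f$. In particular, the
projections of $V(f)$ onto its pieces are given by correspondences. Another example is
$\delta$, which is a correspondence from the polynomial in no variables to $f(x)-f(y)$. We
need three more constructions.

\begin{lemm}\label{stab}
Let $N$ be odd. A class $v\in V(F)$ is in $\Alg(F)$ if and only if
$v\otimes V(z^2+w^2)\subset\Alg(F+z^2+w^2)$.
\end{lemm}
\begin{proof}
Write $z^2+w^2=z_1z_2$. The class of the line $z_1=0$ spans $V(z_1z_2)$. In the
hypersurface $F+z_1z_2=t$ the divisor $z_1=0$ is $L_t\times\C$, and its complement is
$\C^N\times\C^*$. So every cycle of positive codimension is rationally equivalent to one
of the form $Y\times\{z_1=0\}$, with $Y$ a cycle on $L_t$. The map
$v\mapsto v\otimes[z_1=0]$ is injective, and the lemma follows.
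\end{proof}

\begin{lemm}\label{det}
Let $f$ have degree $m\geq3$. Put $F=\sum_{i=1}^{m-1}f(x_i)$ if $m$ is odd, and
$F=\sum_{i=1}^{m-1}f(x_i)+z^2$ if $m$ is even. Some fiber of $F$ contains a cycle $Z$
whose class spans $\bigwedge^{m-1}V(f)$, respectively $\bigwedge^{m-1}V(f)\otimes V(z^2)$.
For $0\leq k<m/2$, this cycle is a correspondence from $-\sum_{i\leq k}f(x_i)$ to the sum
of the remaining terms of $F$.
\end{lemm}
\begin{proof}
We may take $f$ monic. Let $\sigma_i$ be the elementary symmetric functions of
$x_1,\ldots,x_{m-1}$, and put $P(x)=\prod(x-x_i)$. The function $\Psi=\sum f(x_i)$ is a
polynomial in the $\sigma_i$ of weight at most $m$, where $\sigma_i$ has weight $i$. Its
derivative in the direction $\dot P$ is minus the sum of the finite residues of
$f'\dot P\,dx/P$. So $P=f'/m$ is a critical point.

Let $s_i$ be $\sigma_i$ minus its value at this point, and let $c$ be the critical value.
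Every monomial in the $s_i$ which occurs in $\Psi-c$ has degree at least two and weight at
most $m$. So it is $s_{m/2}^2$, or it contains some $s_i$ with $i<m/2$. By Newton's
formulas each $s_is_{m-i}$ does occur. Hence
$$
\Psi=c+\sum_{i<m/2}s_ir_i+\kappa s_{m/2}^2,\qquad
r_i=\pm m\,s_{m-i}+(\text{a polynomial in }s_1,\ldots,s_{m-i-1}).
$$
The last term of $\Psi$ is present only for even $m$, and then $\kappa\neq0$.

The $s_i$, $i\leq m/2$, and the $r_i$ are global coordinates on the space of polynomials
$P$. In these coordinates (and $z$), the function $F-c$ is a nondegenerate quadratic form.
The subspace given by $s_i=0$ for $i<m/2$, together with $z=\sqrt{-\kappa}\,s_{m/2}$ for
even $m$, is maximal isotropic. Its class is a product of tensors $\delta$, so it is not zero.

Let $Z$ be the pull-back of this subspace under the finite flat map
$(x_i)\mapsto(\sigma_i)$. This map is injective on relative cohomology, so $[Z]\neq0$. The
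cycle $Z$ is invariant under permutations of the $x_i$. Since the classes in $V(f)$ have
degree one, $[Z]$ is an alternating tensor. Finally, for $k<m/2$ the functions
$\sigma_1,\ldots,\sigma_k$ are constant on $Z$. They express the elementary symmetric
functions of $x_1,\ldots,x_k$ as polynomials in the other $x_i$, which gives the required
finiteness.
\end{proof}

\begin{lemm}\label{cones}
Let $g=y_1^d+\cdots+y_r^d$ and $V_a\subset V(g)$. If $\sum\{ua_i\}$ is independent of $u$,
then $V_a$ is the image of $\C$ under a correspondence. If $\sum\{ua_i\}-\{ub\}$ is
independent of $u$ for some nonzero $b\in\frac1d\Z/\Z$, then $V_a$ is the image of
$V_b\subset V(y^d)$ under a correspondence.
\end{lemm}
\begin{proof}
In the first case the sum equals $r/2$, and taking $u$ and $-u$ shows that $2\sum a_i=0$.
We shall use this case only for even $r$, and we include that condition in the hypothesis;
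likewise we take $r$ odd in the second case. The case $r=0$ is trivial.

For even $r\geq2$, the Wang sequence shows that $H^r(\C^r,\C^r\setminus\{g=0\})$ maps onto
the $\gamma$-invariant part of $V(g)$, which contains $V_a$. The map is equivariant for
the diagonal automorphisms. For $r=2$ its source is spanned by classes of lines. For
$r\geq4$ its source is the primitive cohomology of the Fermat variety
$\{g=0\}\subset\PP^{r-1}$, and the class of a cycle goes to the class of the cone over it.
The line with character $a$ and all its conjugates have type $(\frac r2-1,\frac r2-1)$. We
conclude by (F).

For the second case, apply the first one to the character $(a,-b)$ of $g-y^d$. The
hypersurface $g=y^d$ is finite over $\C^r$, so the resulting cycle is a correspondence.
\end{proof}

\section{The Brieskorn lattice in one variable}\label{brieskorn}
In this section $f$ has degree $m\geq4$ and doubly transitive monodromy, so that $V=V(f)$
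is a single piece. We write $\g_f$ for the image of $\g$ in $\End(V)$. An affine change of
$x$, or the addition of a constant to $f$, does not change $\g_f$. So we may assume that
$$
f=x^m+cx^{m-s}+(\text{lower terms}),\qquad c\neq0,\quad 2\leq s\leq m-1 .
$$
Let $x(z)=z+\sum_{j\geq s}\beta_jz^{1-j}$ be the solution of $f(x)=z^m$ near infinity. We
have $\beta_s\neq0$. The Grunsky coefficients $b_{kl}=b_{lk}$ and the Faber polynomials
$P_k$ are given by
$$
\log\frac{x(z)-x(w)}{z-w}=-\sum_{k,l\geq1}b_{kl}z^{-k}w^{-l},\qquad
P_k(x(z))=z^k+k\sum_{l\geq1}b_{kl}z^{-l}
$$
(see \cite[Chapter 3]{po}). The argument of the logarithm is
$1-\sum_j\beta_j\sum_{k+l=j}z^{-k}w^{-l}$. Therefore
\begin{equation}\label{grunsky}
b_{kl}=\beta_s\quad(k+l=s),\qquad
b_{kl}=\beta_{2s}+\tfrac12\beta_s^2\,(\min(k,l)-1)\quad(k+l=2s).
\end{equation}

The forms $e_k=dP_k/k$, $1\leq k\leq m-1$, are a basis of $M(f)$. Division by $f'$ shows
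that every polynomial $1$-form is a $\C[\tau^{-1}]$-linear combination of them. We have
$$
fe_k-\frac1mP_k\,df=-\sum_{l\geq1}(k+l)b_{kl}z^{m-l-1}dz=-\sum_{l=1}^{m-1}(k+l)b_{kl}\,e_{m-l}.
$$
For the last equality, note that the difference is a polynomial form which is
$O(z^{-1})dz$. Since $\tau P_k\,df=-ke_k$ in $M(f)$, we get
\begin{equation}\label{birk}
\tau\nabla e_k=\tau Ae_k-\frac kme_k,\qquad Ae_k:=-\sum_{l=1}^{m-1}(k+l)b_{kl}\,e_{m-l}.
\end{equation}

No two of the numbers $k/m$ differ by an integer. So the horizontal sections are
$\Phi(\tau)\tau^{\mu}v$ with $v\in\bigoplus\C e_k$, where $\mu e_k=\frac kme_k$, the matrix
$\Phi$ is entire and $\Phi(0)=1$. We use this to identify $V$ with $\bigoplus\C e_k$. Then
$V_{k/m}=\C e_k$ and $\mu=\mu_1$.

The connection $M(-f)$ is given by (\ref{birk}) with $-A$ in place of $A$. The matrix $A$
is self-adjoint for the form $Q$ with $Q(e_k,e_l)=1$ if $k+l=m$ and $0$ otherwise. Hence
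$\tau^{-1}Q$ is a horizontal duality between $M(f)$ and $M(-f)$.

\begin{prop}\label{inlie}
$A\in\g_f+\C\cdot1$.
\end{prop}
\begin{proof}
Let $F=f(x_1)+f(x_2)-f(x_3)-f(x_4)$. By means of $Q$ we identify $V(F)$ with
$\End(\End V)$. We keep the letters $A,\mu,\Phi$ for the operators induced on $V(F)$; thus
$A$ acts by the natural Lie algebra action. Let $I$ be the space of $G$-invariants, that
is, the kernel of $\nabla$ in $M(F)$, and let $r=\dim I$. By Proposition \ref{normal}, $G$
acts on $V(F)$ through $G'$, and so $I=E(F)$. By Lemma \ref{graded} the space $I$ is real
and $\mu$-stable. Hence the trace of $\mu$ on $I$ is $2r$.

The map $\tau^j\omega\mapsto(-1)^jj!\,\omega/F^{j+1}$ gives an exact sequence of complexes
$$
0\to K^\bullet\stackrel{\nabla}{\to}K^\bullet\to\Omega^\bullet[F^{-1}]/\Omega^\bullet\to0 .
$$
By (\ref{van}), its connecting map is an isomorphism $H^3(\C^4\setminus L_0)\cong I$. If
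$\eta/F^k$ is closed, then $F\,d\eta=k\,dF\wedge\eta$, and so
$$
(d+\tau\,dF\wedge)(\tau^{k-1}\eta)=\tfrac1k\nabla(\tau^kd\eta).
$$
Thus the class of $\eta/F^k$ is sent to a multiple of $\tau^kd\eta$.

The Hodge filtration is contained in the filtration by the order of the pole \cite{dd}. So
a class in the $p$-th step of the Hodge filtration has such a representative with $k=4-p$.
The weights of $H^3(\C^4\setminus L_0)$ are at least $4$, because $H^3(\PP^4)=0$. Hence
the levels $p$ of a basis adapted to the Hodge filtration add up to at least $2r$. We
obtain a basis of $\ker\nabla$ consisting of Laurent polynomials
$$
\xi_i=\tau^{k_i}w_i+(\text{lower powers of }\tau),\qquad w_i\in V(F),\quad\sum k_i\leq2r .
$$

On the other hand $\xi_i=\Phi(\tau)\tau^\mu v_i$ for a basis $v_i$ of $I$, and so
$$
\xi_1\wedge\cdots\wedge\xi_r=\tau^{2r}\,\Phi(\tau)v_1\wedge\cdots\wedge\Phi(\tau)v_r .
$$
The left side has degree at most $2r$ and the right side has order $2r$ at $0$. Hence both
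are equal to $\tau^{2r}v_1\wedge\cdots\wedge v_r$. It follows that $\sum k_i=2r$ and that
the $w_i$ are a basis of $I$. The coefficient of $\tau^{k_i+1}$ in $\tau\nabla\xi_i=0$
gives $Aw_i=0$.

So $\mathrm{ad}\,A$ commutes with every $G$-endomorphism of $\End V$, and in particular
with a projection onto $\g_f$. Thus $A$ normalizes $\g_f$. Since $\g_f$ is semisimple and
irreducible on $V$, the proposition follows.
\end{proof}

\section{The Lie algebra of elementary polynomials}\label{lie}
From now on all the polynomials in our collection are elementary. By a theorem of
M. Fried \cite{fr}, an indecomposable polynomial has doubly transitive monodromy unless it
is a power or a Chebyshev polynomial, up to affine changes. So there are three kinds of pieces:
\begin{itemize}
\item lines, which occur for powers and for $T_m=T_2\circ T_{m/2}$; each of them is the
image of a line $V_a\subset V(y^d)$ under a correspondence;
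\item planes $V_a\oplus V_{-a}$, $2a\neq0$, which occur for Chebyshev polynomials and on
which $\g$ acts as $\fsl_2$;
\item the spaces $V(f)$ with $f$ doubly transitive of degree $m\geq4$.
\end{itemize}
We call the pieces of the last two kinds \emph{large}. On a large piece the eigenvalues of
$\mu_u$ are symmetric about $\frac12$, and so $\mu_u=\mu'_u+\frac12$.

\begin{lemm}\label{iso}
Every $\g$-isomorphism $U'\to U$ between large pieces $U'\subset V(f')$ and
$U\subset V(f)$ is induced by a combination of components of a curve $f(x)=f'(y)+c$.
\end{lemm}
\begin{proof}
The line $\Hom_\g(U',U)$ is $G$-stable. Its elements commute with $\mu_1$ and hence with
$\gamma$. The corresponding connection has rank one, is regular at $0$, has trivial
monodromy and has slope at most one at $\infty$. So it is exponential. Hence the
isomorphism extends to a morphism $M(f'+c)\to M(f)$, which is a morphism of the finite
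local systems.
\end{proof}

\begin{lemm}\label{noorth}
If $f$ is doubly transitive of degree $m\in\{4,5,6,8,9\}$, then $\g_f$ preserves no
nonzero symmetric form on $V(f)$.
\end{lemm}
\begin{proof}
Suppose that $V(f)$ is self-dual. By Lemma \ref{iso}, some curve $f(x)+f(y)=c$ is
reducible. On general fibers, a component gives a matrix $P$ of zeros and ones whose row
and column sums are all equal to some $k$, with $0<k<m$. By double transitivity the
off-diagonal entries of $PP^{T}$ are equal. So $m-1$ divides $k(k-1)$. As $m-1$ is a prime
power, $k$ is $1$ or $m-1$.

Hence one component is the graph of an affine map $l$. We have $f\circ l^2=f$, and double
transitivity gives $l^2=1$. So the graph is invariant under $(x,y)\mapsto(y,x)$, and its
class is a nonzero alternating invariant tensor. By Schur's lemma there is no symmetric one.
\end{proof}

\begin{lemm}\label{simple}
If $f$ is doubly transitive of degree $m\geq4$, then $\g_f$ is simple.
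\end{lemm}
\begin{proof}
Otherwise $\g_f=\g'\oplus\g''$ and $V=V'\otimes V''$, with both factors of dimension at
least two. Give $e_k$ the index $i=k-1$. Since $\mu_1\in\g_f+\C$, there are sets $Y',Y''$
of nonnegative integers, containing $0$ and indexing the weights of $V'$ and $V''$, such
that each integer in $[0,m-1)$ is uniquely a sum $y'+y''$. We call $y'$ and $y''$ its
coordinates. By Proposition \ref{inlie}, an entry of $A$ vanishes if its two indices differ
in both coordinates. On the other hand, (\ref{grunsky}) and (\ref{birk}) show that
\begin{itemize}
\item[(a)] no entry $i\to i+j$ vanishes, where $j=m-s$;
\item[(b)] at most two entries $i\to i+j'$ vanish, where $j'=2j-m$.
\end{itemize}

Such decompositions of an interval are known (\cite{db,lo}). There is a factorization
$m-1=p_1\cdots p_r$, with $r\geq2$ and all $p_\nu\geq2$, such that the digits of the
corresponding mixed radix expansion belong alternately to $Y'$ and $Y''$. Say that the
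highest digit belongs to $Y'$. Put $p=p_r$, $e=(m-1)/p$ and $w=\max Y''$. Then $w<e$, and
$w$ exceeds every element of $Y'\cap[0,e)$. The $Y''$-coordinate $\pi(i)$ has period $e$
and satisfies $\pi(i)\leq i$ and $\pi(e-1)=w$. Indices in different intervals
$[\nu e,\nu e+e)$, or at a distance greater than $w$, have different $Y'$-coordinates.

We first show that $e$ divides $j$. If $j\leq w$, then (a) for $i=e-1$ gives
$\pi(j-1)=w$, which is impossible. So $j>w$, and (a) gives $\pi(i+j)=\pi(i)$ for all
possible $i$. Suppose that $j$ has a nonzero remainder $\rho$ modulo $e$. Then
$\pi(i+\rho)=\pi(i)$ for $0\leq i<e-\rho$. Taking $i=0$ we get $\rho\in Y'$, so that
$\rho<w$. Taking $i=w-\rho$ we get $w=\pi(w-\rho)<w$, a contradiction.

Thus $j=qe$ with $0<q<p$, and $j'=(2q-p)e-1$. There are at least $2e-1$ consecutive
indices $i$ for which the entry $i\to i+j'$ is defined. For at least three of them
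$\pi(i+j')\neq\pi(i)$, because the periodic function $\pi$ changes its value at least twice
in each period. So (b) forces $|j'|\leq w$, and two cases remain.

\emph{The case $j'=-1$.} Here $p$ is even. Both coordinates change from $i$ to $i-1$
whenever $p_1$ divides $i$. By (b) we have $(m-1)/p_1\leq3$. So $r=p=2$, $Y'=\{0,e\}$ and
$Y''=[0,e)$. The homogeneous components of $A$ which shift the index by $e$ and by $-1$ lie
in $\g'$ and $\g''$ respectively, so they commute. Applying them to $e_2$ we get
$b_{2,2e}=b_{e+2,e}$. As $s=e+1$, formula (\ref{grunsky}) gives $e=2$. Then $m=5$ and
$\g_f=\fso_4$, which contradicts Lemma \ref{noorth}.

\emph{The case $j'=e-1=w$.} Here $p$ is odd and $Y''=[0,e)$. Both coordinates change
whenever $e$ does not divide $i$, which happens $(p-1)(e-1)$ times. So $p=3$, $e=2$ and
$m=7$. The weights $\chi_k$ of the $e_k$ then satisfy $\chi_1+\chi_4=\chi_2+\chi_3$.
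Evaluating on $\mu'_u$ with $u\equiv2\pmod 7$ gives $2+1=4+6$, which is absurd.
\end{proof}

\begin{prop}\label{classical}
If $f$ is doubly transitive of degree $m\geq4$, then $\g_f$ is $\fsl(V)$, $\fsp(V)$ or
$\fso(V)$. In the last case $m=7$ or $m\geq10$.
\end{prop}
\begin{proof}
The weights of $V$ have multiplicity one. For simple Lie algebras such representations
are classified \cite[Theorem 4.6.3]{ho}. Besides the standard representations of the
classical algebras they are, up to duality,
\begin{itemize}
\item the exterior and symmetric powers for $\fsl_l$;
\item the spin and half-spin representations;
\item the representations of dimensions $14,7,27,56$ of $\fsp_6,G_2,E_6,E_7$ respectively.
\end{itemize}

Complex conjugation preserves $\g_f$ and exchanges $V_a$ with $V_{-a}$. It induces an
automorphism of the root system which preserves the weights of $V$ and sends $\mu'_1$ to
$-\mu'_1$. If $V$ is not self-dual, this automorphism lies in the Weyl group. For $\fsl_l$
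the ordered eigenvalues of $\mu'_1$ on $\C^l$ then satisfy $y_1+y_l=y_2+y_{l-1}$. This
produces a multiple eigenvalue on $\bigwedge^k$ for $2\leq k\leq l-2$, and on $\Sym^k$ for
$k\geq2$, $l\geq3$. For $E_6$ the element $\mu'_1$ lies in a subalgebra $F_4$, and its
kernel in $V$ has dimension at least three. All these cases are therefore excluded.

The functions $u\mapsto\{uk/m\}-\frac12$, $0<k<m$, span the odd functions on
$(\Z/m\Z)^*$, because $B_{1,\chi}\neq0$ for primitive odd Dirichlet characters. Since the
$\mu'_u$ lie in a Cartan subalgebra, Euler's function satisfies
$$
\phi(m)\leq2\,\mathrm{rank}\,\g_f .
$$
We have $\phi(m)\geq m^{2/3}$ for $m>42$, and $\phi(m)=8,16,12,20,36$ for
$m=15,17,21,33,57$. This excludes the above representations of $\fsp_6$ and $E_7$, the
representations $\bigwedge^k\C^{2k}$ with $k\geq3$, and the spin and half-spin
representations of dimension $2^e\geq16$, for which the rank is at most $e+1$. For the
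symmetric powers of $\fsl_2$ it leaves $m=4$ and $m=6$.

The remaining nonstandard representations are orthogonal and have $m\in\{4,6,8,9\}$. Lemma
\ref{noorth} excludes them, and it also gives the last assertion.
\end{proof}

Write $\g=\bigoplus\g_j$ as a sum of simple ideals. Each large piece is a standard
representation of exactly one $\g_j$.

\begin{coro}\label{goursat}
Two large pieces which belong to the same $\g_j$ are isomorphic or dual as $\g$-modules.
\end{coro}
\begin{proof}
Standard representations which are not related in this way arise only from
$\fsl_2=\fso_3$, $\fsp_4=\fso_5$, $\fsl_4=\fso_6$ and the triality of $\fso_8$. Proposition
\ref{classical} leaves only $\fsl_4=\fso_6$, with degrees $5$ and $7$. Then
$\mathrm{Ad}\,\gamma$ would have both order $5$ and order $7$ on $\g_j$.
\end{proof}

\section{The Hodge cycles of the pencil}\label{proof}
Let $F$ have $N=2p+1$ elementary summands. Choose one piece of each $V(f_i)$ and form
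their tensor product. It can be written as $P\otimes V_a$, where $P$ is the product of the
large pieces and $V_a$ is the product of the lines. A \emph{block} $B$ is a $\g$-isotypic
component of such a product. We denote its irreducible type by $\lambda$.

The space $V(F)$ is the direct sum of its blocks. By Proposition \ref{normal} they are
stable under $G$ and under the $\mu_u$, and on $B$ we have
\begin{equation}\label{centre}
\mu_u=\frac N2+\theta_u+\mu'_u,\qquad\theta_u:=\sum_i\Big(\{ua_i\}-\frac12\Big).
\end{equation}

\begin{defi}
A block $B$ is admissible if $(\gamma-1)B\neq0$ and, for every $u$, all the eigenvalues of
$\theta_u+\mu'_u$ on $\lambda$ lie in $[-\frac12,\frac12]$.
\end{defi}

This condition depends only on $\lambda$ and the numbers $\theta_u$. Adding squares to $F$
does not change the $\theta_u$.

\begin{theo}\label{list}
The space $\cN(F)$ is the direct sum of the spaces $(\gamma-1)B$, where $B$ runs over the
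admissible blocks. It is contained in $\Alg(F)$.
\end{theo}
\begin{proof}
We may assume that $N\geq3$.

\medskip\noindent\emph{Step 1: the description of $\cN(F)$.}
If $B$ is admissible, then $(\gamma-1)B=B\cap W_{2p}$ is monodromy stable. The eigenvalues
of each $\mu_u$ on it lie in $[p,p+1]$ and are not integers. So it is contained in $\cN(F)$.

Conversely, suppose that $\cN(F)$ has a nonzero projection to $B$. The projection commutes
with the monodromy and with the $\mu_u$, so its image is a monodromy stable subspace of
$B\cap\Hdg(F)$. By Lemma \ref{dict} it contains $(\gamma-1)U\neq0$ for one copy $U$ of
$\lambda$. Hence all the nonintegral eigenvalues of $\mu_u$ on $B$ lie in $(p,p+1)$.

If $\lambda$ is trivial, $B$ is admissible. Otherwise each weight of $\lambda$ differs by
a root from another weight. Each root is a difference of two weights of a large piece, so
its value on $\mu'_u$ is nonzero and has absolute value less than $1$. An integral
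eigenvalue is therefore at distance less than $1$ from a point of $(p,p+1)$. It must be
$p$ or $p+1$, and $B$ is admissible.

\medskip\noindent\emph{Step 2: an admissible $\lambda$ needs at most three tensor factors.}
Let $w_u(\lambda)$ be the difference between the largest and the smallest eigenvalue of
$\mu'_u$ on $\lambda$. It is an additive function of the highest weight. For an admissible
block, $w_u(\lambda)\leq1$ for all $u$.

Let $V$ be a piece of the third kind, of degree $m$. The eigenvalues of $\mu_u$ on $V$ are
$1/m,\ldots,(m-1)/m$. The highest weights which occur in tensors are sums of highest
weights of exterior powers. For $\fsp(V)$ and $\fso(V)$ one takes $k\leq(m-1)/2$, and for
$\fso_{2l}$ one includes both halves of $\bigwedge^l$. The highest weight of
$\bigwedge^kV$ has width $k(m-1-k)/m$. The two halves have width at least
$(l^2-2)/(2l+1)$, and exactly $8/7$ if $l=3$; so their widths exceed $1$. The only
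generators of width at most $1$ are therefore
$$
V,\ V^*\ \ \Big(\text{width }\frac{m-2}m\geq\frac12\Big),\qquad
{\textstyle\bigwedge^2}V,\ {\textstyle\bigwedge^2}V^*\ \text{ for }m=5,6\ \
\Big(\text{width }\frac45,\ 1\Big).
$$

For a plane $V_a\oplus V_{-a}$ the width is $1-2\|ua\|$, where $\|\cdot\|$ is the distance
to $\Z$. Its mean value over $u$ is at least $\frac13$. To see this, let $q\geq3$ be the
order of $a$ and let $q'$ be the odd part of $q$. The sum of $\|j/e\|$ over $j$ modulo $e$
is $e/4$ for even $e$ and $e/4-1/(4e)$ for odd $e$. By M\"obius inversion, the mean value
of $\|ua\|$ is $\frac14$ if $4$ divides $q$. Otherwise it is at most
$\frac14+\frac1{4q'}\leq\frac13$.

So $\lambda$ is a Cartan product of large pieces, their duals, and possibly the highest
component of one of the above exterior squares. This realizes $\lambda$ inside a tensor
product $W$ of $\rho$ large pieces, of polynomials $h_1,\ldots,h_\rho$ of the form
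$\pm f_i$. An exterior square counts for two factors. Each factor contributes at least
$\frac13$ to the mean width, so $\rho\leq3$.

The number $\theta_u$ is the mean of the eigenvalues of $\theta_u+\mu'_u$ on $\lambda$.
They lie in $[-\frac12,\frac12]$ and one of them lies in the interior. Thus
$|\theta_u|<\frac12$. If $\rho=3$, then $w_u(\lambda)=1$ for all $u$. The extreme
eigenvalues of $\mu'_u$ on $\lambda$ are opposite, and so in this case $\theta_u=0$.

\medskip\noindent\emph{Step 3: the invariant tensors are algebraic.}
The block $B$ is spanned by the images of $\lambda\otimes V_a$ under the elements of
$\Hom_\g(W,P)$. By Corollary \ref{goursat} and Lemma \ref{iso}, all the large pieces which
belong to one $\g_j$ are identified by correspondences with a fixed piece $V$ or with its
dual. We apply the first fundamental theorem of invariant theory \cite{we} to each $\g_j$,
treating $\fsl_2$ as $\fsp_2$. It shows that $\Hom_\g(W,P)$ is spanned, up to permutations
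of the factors, by tensor products of the following maps:
\begin{itemize}
\item isomorphisms between large pieces;
\item the maps $\C\to V\otimes V^*$;
\item the contractions $V\otimes V^*\to\C$;
\item the maps $(V^*)^{\otimes k}\to V^{\otimes(m-1-k)}$ defined by the determinant, where
$V$ is a piece of the third kind.
\end{itemize}
The first two kinds are given by correspondences. A term with a contraction vanishes on
$\lambda$. So does a term with a determinant and $k\geq2$, unless $k=2$ and the
determinant is applied to the exterior square of Step 2, in which case $m\geq5$. Thus
$k<m/2$ in all the terms which matter. By Lemma \ref{det} these determinants are given by
correspondences, each of which produces one extra factor $V(z^2)$ when $m$ is even.

Add a large even number of squares to $F$, and multiply $B$ by the corresponding line. By
Lemma \ref{stab} this does not change our problem. Some of the squares serve as the extra
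factors. If $\rho=1$ we set one more square aside. We join the remaining squares to the
lines which make up $V_a$. Then $B$ is spanned by the images, under compositions of
correspondences, of spaces
$$
\lambda\otimes V_{a'}\quad(\rho\neq1),\qquad\lambda\otimes V(z^2)\otimes V_{a'}\quad(\rho=1).
$$
Here $V_{a'}\subset V(y_1^d+\cdots+y_r^d)$ and $\sum\{ua'_i\}=\frac r2+\theta_u$.
Correspondences preserve the parity of the number of variables. So $r$ is odd if
$\rho\leq2$, and even if $\rho=3$.

\medskip\noindent\emph{Step 4: reduction to surfaces.}
If $\rho=3$, then $\sum\{ua'_i\}=r/2$ for all $u$. If $\rho\leq2$, then
$|\theta_u|<\frac12$ shows that $b=\sum a'_i$ is nonzero and that
$\sum\{ua'_i\}=\frac{r-1}2+\{ub\}$. In both cases Lemma \ref{cones} applies. It replaces
$V_{a'}$ by $\C$ or by $V_b$, without changing $\theta_u$. So $B$ is spanned by images of
subspaces of admissible blocks $B'$ of
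$$
F'=y^d,\qquad h_1+z^2+y^d,\qquad h_1+h_2+y^d,\qquad h_1+h_2+h_3,
$$
for $\rho=0,1,2,3$ respectively. These polynomials have at most three variables. By Step 1
and (\ref{lef}) we have $(\gamma-1)B'\subset\Alg(F')$. Correspondences commute with
$\gamma$, and (\ref{pres}) gives $(\gamma-1)B\subset\Alg(F)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}:}
Outside the middle degree, the cohomology of $X_t$ is spanned by powers of the hyperplane
class. The same is true of the kernel of $H^n(X_t)\to H^n(L_t)$. Take a Hodge cycle in
$H^n(X_t,\Q)$ which remains Hodge in the nearby fibers. By analytic continuation and Lemma
\ref{generic}, its restriction to $L_t$ comes from $\cN(F)$. By Theorem \ref{list} this
restriction is a complex linear combination of classes of subvarieties of $L_t$. Being
rational, it is a rational combination of them. Taking their closures in $X_t$ proves the
first assertion. The second one follows from the remark after Lemma \ref{generic}.
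\qed

\section{Examples and applications}\label{examples}
The definition of $\cN(F)$ involves only the monodromy and the Fermat fiber. For this
reason Theorem \ref{list} applies to Tate cycles as well.

\medskip\noindent{\it Proof of Corollary \ref{tate}:}
Let $n=2p$. The arithmetic fundamental group of the set of regular values acts on
$H=H^n_{\rm prim}(X_{\bar\eta},\Q_\ell(p))$, where $\bar\eta$ is a geometric generic point.
Let $H_0$ be the space of vectors fixed by an open subgroup. It is stable under the
monodromy group.

The family over $S$ is smooth at the rational point $s=0$, so $H_0$ specializes to a space
of Tate cycles of the Fermat fiber. Over a finite extension of $k$, the Galois group acts
on $V_a$ by a Jacobi sum Hecke character. Its infinity type is given by the Hodge types of
the conjugates of $V_a$ (see \cite[\S7]{de}). So these Tate cycles lie in the span of the
Hodge cycles. Consequently $H_0$ lies in the $\Q_\ell$-span of the rational vectors of
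$\cN(F)$, and by Theorem \ref{list} it is algebraic in every regular fiber.

By the $\ell$-adic form of Hilbert's irreducibility theorem \cite[\S10.6]{se}, for $t\in k$
outside a thin set the Galois group of $k$ has the same image in $GL(H)$ as the arithmetic
fundamental group. For such $t$ the space of primitive Tate cycles of $X_t$ is $H_0$.
\qed

\medskip
When there are no lines among the pieces and the degrees are not too small, the list of
Hodge cycles is particularly short.

\begin{coro}\label{rank}
Let $n$ be even and let all the $f_i$ be doubly transitive of degree at least $7$. Then
$\cN(F)$ is the sum of those $\g$-submodules of $\bigotimes V(f_i)$ which are trivial or
isomorphic to one of the $V(f_i)$ or $V(f_i)^*$.
\end{coro}
\begin{proof}
All the $\theta_u$ vanish. By Step 2 above, the representations in the statement are the
only ones of width at most $1$, and they are admissible.
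\end{proof}

\begin{exam}\rm
($F=\sum_{i=1}^5(x_i^7+x_i^2)$) The critical values of $f=x^7+x^2$ are the center and the
vertices of a regular pentagon. They are distinct, so $f$ is doubly transitive. They have
no center of symmetry, so $V(f)$ is not self-dual by Lemma \ref{iso}. Hence $\g_f=\fsl_6$.

In $V^{\otimes5}$ the dual $V^*$ occurs once, while $V$ and the trivial representation do
not occur. So the very general septic fourfold $X_t$ has a six-dimensional space of
primitive Hodge cycles. By Lemma \ref{det} it is spanned by the primitive parts of the
seven surfaces
$$
\sigma_1=\sigma_2=\sigma_3=0,\qquad \sigma_i=\sigma_i(x_1,\ldots,x_5,y),
$$
where $y$ is one of the roots of $y^7+y^2+t=0$.
\end{exam}

\begin{exam}\rm
($F=\sum_{i=1}^7(x_i^8+x_i)$) The critical values of $x^8+x$ form a regular heptagon, and
in the same way $\g_f=\fsl_7$. The only admissible block is $\bigwedge^7V$. The primitive
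Hodge cycles of the very general octic sixfold $X_t$ therefore form a line. On
$\sigma_1=\sigma_2=\sigma_3=0$ we have $F=4\sigma_4^2$. The line is spanned by the
difference of the two threefolds
$$
\sigma_1=\sigma_2=\sigma_3=0,\qquad\sigma_4=\pm\tfrac12\sqrt t .
$$
\end{exam}

\begin{exam}\rm
($F=x_1^3+\cdots+x_5^3-x_1-x_2$) This is the pencil of cubic fourfolds studied in
\cite{mov}. Here $V=V(x^3-x)$ is a plane and $V\otimes V=\C\oplus\Sym^2V$, with widths $0$
and $\frac23$. The three cubes give eight lines $V_a$. Six of them have
$\theta_u=\pm\frac16$, and both of their blocks are admissible. These contribute $1$ and
$2$ dimensions to $\cN(F)$. The other two lines have $\theta_u=\pm\frac12$ and give no
admissible block. Hence the very general fiber has an $18$-dimensional space of primitive
Hodge cycles. Its complement has dimension $4$, in agreement with the relation to a family
of elliptic curves described in \cite{mov}.
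\end{exam}

\end{document}
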